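\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\xyFact}{\operatorname{xyFact}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\title[Irreducible factors and the TASEP]{Irreducible factors and positivity for the inhomogeneous TASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
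\keywords{Schubert polynomials, TASEP, evil-avoiding permutations, $k$-Schur functions}

\begin{document}

\begin{abstract}
Place particles $1,\dots,n$ on a ring of $n$ sites, and let a particle $a$ overtake a particle $b>a$ on its right at rate $x_a-y_{n+1-b}$. Kim and Williams showed that if the state $w$ is evil-avoiding, then its steady state probability $\psi_w$ is a product of rates and double Schubert polynomials. We find the factorization of $\psi_w$ into irreducible polynomials for every state $w$. The factors other than rates are flagged double analogues of $k$-Schur functions. We deduce the converse of the theorem of Kim and Williams: no other state has a product formula of their kind. We also prove that every $\psi_w$ is a polynomial in the rates with nonnegative integer coefficients, and that its expansion in double Schubert polynomials is positive in the sense of Graham.
\end{abstract}

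\maketitle

\section{Introduction}

The stationary distributions of exclusion processes often involve well-known families of polynomials. For the \emph{inhomogeneous totally asymmetric simple exclusion process} (TASEP) on a ring, these are the Schubert polynomials, by work of Lam--Williams \cite{LW}, Cantini \cite{C}, Kim--Williams \cite{KW0,KW} and Defant \cite{D}. This paper extends the product formula of Kim and Williams to all states, and determines when the factors can be taken to be Schubert polynomials.

\begin{Def}
Let $n\geq3$ and put $\nu_b=y_{n+1-b}$. A \emph{state} is a permutation $w\in S_n$ written around a ring. In the \emph{inhomogeneous TASEP}, a letter $a$ which is immediately followed by a letter $b>a$ changes places with it at the \emph{rate} $r_{ab}=x_a-\nu_b$.
\end{Def}

We scale the steady state probabilities $\psi_w$ so that $\psi_{\id}=\prod_{a<b}r_{ab}^{\,b-a-1}$. They are invariant under rotation, and we rotate states so that $w_1=1$. We write $a\to b\to c$ when $a,b,c$ occur in this cyclic order. Following \cite{KW0}, let
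\[
\xyFact(w)=\prod_{a<b}r_{ab}^{\,\#\{i\,:\ a\le i\le b-2,\ i\to i+1\to b\}},
\qquad\text{and put}\qquad F_w=\frac{\psi_w}{\xyFact(w)}.
\]
A \emph{recoil} of $w$ is a letter $a$ lying to the right of $a+1$. The state $w$ is \emph{evil-avoiding} if it contains none of the patterns $2413$, $3214$, $4132$, $4213$.

For $y=0$, Lam and Williams \cite{LW} conjectured that $\psi_w$ is a monomial times a positive sum of Schubert polynomials. A multiline queue formula in that case was proposed by Ayyer and Linusson \cite{AL} and proved by Arita and Mallick \cite{AM}. Cantini \cite{C} introduced the parameters $y$ and found product formulas for $n$ states. Kim and Williams (\cite[Theorem 3.1]{KW0}, with proofs in \cite{KW}) showed that
\begin{equation}\label{eq:KW}
\begin{gathered}
\text{if $w$ is evil-avoiding and has $k$ recoils,}\\
\text{then $F_w$ is a product of $k$ double Schubert polynomials.}
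\end{gathered}
\end{equation}
They conjectured that all other states require sums of Schubert polynomials, and asked for a positive expansion of every $\psi_w$ in double Schubert polynomials, up to linear factors \cite[Problem 11.3]{KW}. Very recently Defant \cite{D} proved the positivity conjectures of Lam--Williams and Cantini. He showed that $\psi_w$ is a nonnegative integer combination of the products $\Sym_\sigma(x)\Sym_\tau(-y)$, also after the largest product of rates is divided out.

Our factorization is governed by the following data.

\begin{Def}\label{def:block}
A triple $a<b<c$ is \emph{reversed} in $w$ if $a\to c\to b$. We call $b$ its \emph{middle}. A number $c\in[n-1]$ is a \emph{cut} of $w$ if the letters $1,\dots,c$ fill an arc of the ring. Note that $1$ and $n-1$ are always cuts. If $c<c'$ are consecutive cuts, then $B=\{c+1,\dots,c'\}$ is a \emph{block}. The block is \emph{essential} if it contains the middle of a reversed triple. The state $w^B$ is obtained from $w$ by sorting the arc of letters $\le c$, and the arc of letters $>c'$, into increasing order.
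\end{Def}

\begin{Ex}
The state $143265$ has cuts $1,4,5$. Its blocks $\{2,3,4\}$ and $\{5\}$ are both essential, and the states $w^B$ are $143256$ and $123465$.
\end{Ex}

Here is our main theorem. An explicit formula for each factor is given in Theorem \ref{thm:formula}.

\begin{Th}\label{thm:main}
Let $w\in S_n$ with $w_1=1$.
\begin{enumerate}
\item We have
\[
\psi_w=\xyFact(w)\prod_{B\text{ essential}}F_{w^B}.
\]
Each $F_{w^B}$ in this product is a polynomial which is irreducible over $\C$ and is not proportional to any $x_i-y_j$.
\item The following are equivalent:
\begin{enumerate}
\item $w$ is evil-avoiding;
\item $\psi_w$ is a Laurent monomial in the forms $x_i-y_j$ times a product of double Schubert polynomials $\Sym_u(x;y)$;
\item every $w^B$ has at most one recoil.
\end{enumerate}
\end{enumerate}
\end{Th}

\begin{Rem}
Statement \eqref{eq:KW} applies to $O((2+\sqrt2)^n)$ of the $(n-1)!$ states, while Theorem \ref{thm:main} applies to all of them. A given $c$ is a cut for a proportion $n/\binom nc$ of the states. Hence $F_w$ itself is irreducible for all but a proportion $O(1/n)$ of the states.

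Factorization along cuts goes back to Aas and Sj\"ostrand \cite{AS} for $y=0$, and to Cantini \cite{C} in general. The main new points of Theorem \ref{thm:main} are that no further factorization occurs, and that the converse of \eqref{eq:KW} holds.
\end{Rem}

Section \ref{sec:background} collects the results that we quote. Section \ref{sec:main} states the formula for $F_w$ and our positivity theorem, and says what remains open. The proofs are in Sections \ref{sec:queue}--\ref{sec:evil}.

\section{Background on Schubert polynomials and exchange equations}\label{sec:background}

The \emph{double Schubert polynomial} of the longest element of $S_N$ is $\prod_{i+j\le N}(x_i-y_j)$. The others are determined by $\partial_i\Sym_v=\Sym_{vs_i}$ for $v(i)>v(i+1)$, where $\partial_i$ is the divided difference in $x_i,x_{i+1}$. If $v(i)<v(i+1)$ then $\partial_i\Sym_v=0$. The \emph{Rothe diagram} of $v$ is $D(v)=\{(i,j): v(i)>j,\ v^{-1}(j)>i\}$, where $j$ indexes columns.

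We use the following standard facts; see \cite{AF,MS}. Put $\alpha_i=y_{i+1}-y_i$.
\begin{enumerate}
\item[(S1)] The $\Sym_v$ with $v\in S_\infty$ form a basis of $\Z[x;y]$ over $\Z[y]$. Each is homogeneous of degree $\inv(v)$, and is unchanged when the same constant is added to all variables. The product of $x_i-y_j$ over the cells of a Young diagram is a double Schubert polynomial.
\item[(S2)] The value of $\Sym_v$ at $x_i=y_{\sigma(i)}$ lies in $\Z_{\ge0}[\alpha]$. It is nonzero exactly when $v\le\sigma$ in Bruhat order. For $\sigma=v$ it is a product of pairwise nonproportional linear forms \cite{Bil}.
\item[(S3)] The degree of $\Sym_v$ in $x_1$ is at most the number of nonempty columns of $D(v)$. The polynomial $\Sym_v(0;-y)$ has nonnegative coefficients, and it contains $\prod_jy_j^{d_j}$, where $d_j$ is the size of column $j$ of $D(v)$. These statements follow from the pipe dream formula.
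\end{enumerate}

\begin{Def}
A polynomial is \emph{Graham-positive} if it equals $\sum_vC_v\Sym_v(x;y)$ with all $C_v\in\Z_{\ge0}[\alpha_1,\alpha_2,\dots]$.
\end{Def}

\begin{Th}[\cite{G}]\label{thm:graham}
A product of Graham-positive polynomials is Graham-positive.
\end{Th}

Next we recall Cantini's deformation of $\psi_w$. We treat $x_n$ and $\nu_1$ as extra variables, and set
\[
\xi_c(z)=\prod_{a\le c}(z-x_a),\qquad \eta_c(z)=\prod_{c<b\le n}(z-\nu_b),\qquad P_c=\xi_{c-1}\eta_c .
\]

\begin{Th}[{\cite{C}; see also \cite[Section 4]{KW}}]\label{thm:cantini}
There are polynomials $\psi_w(\z)$ in $z_1,\dots,z_n$, for $w\in S_n$, with the following properties. Sites are read modulo $n$.
\begin{enumerate}
\item $\psi_\id(\z)=\psi_\id\prod_iP_i(z_i)$.
\item If $w_i=b>a=w_{i+1}$, and $w'$ is obtained by exchanging these two letters, then
\[
\psi_{w'}(\z)=\frac{(z_i-\nu_b)(z_{i+1}-x_a)}{r_{ab}}\cdot
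\frac{\psi_w(\z)-\psi_w(\z)|_{z_i\leftrightarrow z_{i+1}}}{z_i-z_{i+1}}.
\]
\item $\psi_w=\lim_{z\to\infty}z^{-n(n-1)}\psi_w(z,\dots,z)$.
\end{enumerate}
\end{Th}

\section{Main results}\label{sec:main}

\begin{Def}\label{def:lambda}
For $2\le c\le n-1$ let $k_c(w)=\#\{a<c: c\to a\to c+1\}$. Let $\lambda(w)=(\lambda_1,\dots,\lambda_\ell)$ be the partition with $k_c(w)$ parts equal to $n-c$. Put
\[
f_j=n-\lambda_j,\qquad W_j=\{i: i<j<i+f_i\},\qquad g_j=n-1-|W_j|.
\]
\end{Def}

Define $h_p(X_f-Y_g)$ to be the coefficient of $u^p$ in $\prod_{b\le g}(1-y_bu)/\prod_{a\le f}(1-x_au)$. In a product of such terms, the raising operator $R_{ij}$ adds $1$ to the subscript $p$ of the $i$th factor and subtracts $1$ from that of the $j$th. It does not change the alphabets.

\begin{Th}\label{thm:formula}
For every state $w$,
\[
F_w=\prod_{j=1}^\ell\prod_{i\in W_j}(1-R_{ij})\ \prod_{j=1}^\ell h_{\lambda_j}(X_{f_j}-Y_{g_j}).
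\]
\end{Th}

With a single alphabet in all factors, the right side becomes the formula of Blasiak, Morse, Pun and Summers \cite{BMPS} for the $k$-Schur function $s^{(k)}_\lambda$, where $k=n-1$. Thus $F_w$ is a flagged double $k$-Schur function. Table \ref{table} lists the four states with $n=5$ which are not covered by \eqref{eq:KW}.

\begin{table}[h]
\centering
\begin{tabular}{|c c c c c|}
\hline
State $w$ & $\lambda(w)$ & $f$ & $g$ & pairs $ij$ with $i\in W_j$\\
\hline
13524 & $(3,2,1,1)$ & $(2,3,4,4)$ & $(4,3,3,2)$ & $12,23,24,34$\\
14325 & $(3,2,2,1,1)$ & $(2,3,3,4,4)$ & $(4,3,3,2,2)$ & $12,23,24,34,35,45$\\
15243 & $(2,2,1,1)$ & $(3,3,4,4)$ & $(4,3,2,2)$ & $12,13,23,24,34$\\
15324 & $(3,2,1)$ & $(2,3,4)$ & $(4,3,3)$ & $12,23$\\
\hline
\end{tabular}
\medskip
\caption{The data of Theorem \ref{thm:formula} for the states in $S_5$ that are not evil-avoiding.}\label{table}
\end{table}

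\begin{Th}\label{thm:pos}
Let $w\in S_n$ with $w_1=1$.
\begin{enumerate}
\item $F_w$ and $\psi_w$ can be written as polynomials in the rates $r_{ab}$, $a<b$, with nonnegative integer coefficients.
\item $F_w$ and $\psi_w$ are Graham-positive.
\item $\psi_w$ is a Laurent monomial in the forms $x_i-y_j$ times a nonnegative \emph{integer} combination of double Schubert polynomials if and only if $w$ has at most one recoil.
\end{enumerate}
\end{Th}

Parts (2) and (3) answer \cite[Problem 11.3]{KW}. A positive expansion always exists, but once $w$ has two recoils its coefficients must involve the $\alpha_i$. For instance,
\[
F_{15243}=\Sym_{146325}+\Sym_{24531}+(y_5-y_2)\,\Sym_{14532},
\]
which at $y=0$ agrees with \cite[Table 2]{KW0}.

\begin{Rem}
Defant \cite{D} also derives a coefficient formula from the exchange equations, and interprets it as a pushforward from a tower of projective bundles. We know that paper only through its abstract. Proposition \ref{prop:integral}, which is equivalent to Theorem \ref{thm:formula}, and the tower in Section \ref{sec:pos} may overlap with his constructions, and we claim no priority for them. Theorems \ref{thm:main} and \ref{thm:pos} are not among the results announced there, and our proofs do not use \cite{D}.
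\end{Rem}

\begin{Rem}
We leave two questions open. First, our proof of Theorem \ref{thm:pos}(1) is geometric, and it does not produce a cancellation-free rule like the multiline queue formula; compare \cite[Problem 11.1]{KW}. Second, Theorem \ref{thm:main} concerns indeterminate $y$. At $y=0$ the factors may split further, as $F_{13452}=(x_1+x_2)(x_1^2+x_2^2)$ does, and we do not prove the converse of \eqref{eq:KW} for that specialization.
\end{Rem}

\section{Queues and steady state probabilities}\label{sec:queue}

We reach a state from the identity by rotating a growing queue, and follow $\psi_w(\z)$ along the way.

\begin{Def}
A \emph{schedule} is a vector $k\in\Z_{\ge0}^n$. Start with an empty queue. In \emph{stage} $c=1,\dots,n$, the letter $c$ joins the back of the queue, and then $k_c$ \emph{moves} are made. A move sends the front letter to the back. Number the moves $1,\dots,\ell$. Let $a_j$ be the letter making move $j$, and let $f_j$ be its stage. Let $\beta_j$ be the length of the queue just after the last arrival of $a_j$ at the back before move $j$. Put $W_j=\{j-\beta_j+1,\dots,j-1\}$. For $a<b$, let $m_{ab}$ be the number of moves made by $a$ before $b$ joins.
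\end{Def}

Letters leave the front in the order in which they reached the back. This has the following consequences.
\begin{itemize}
\item The moves in $W_j$ are made by the letters of $[\beta_j]\setminus\{a_j\}$, one each. No letter greater than $\beta_j$ moves before move $j$.
\item We have $\beta_j\le f_j$, and the sequences $f_j$, $\beta_j$ and $j-\beta_j$ are weakly increasing.
\item We have $i\in W_j$ if and only if $i<j<i+f_i$.
\end{itemize}
Now define
\begin{equation}\label{eq:G}
N_j(t)=\eta_{\beta_j}(t)\prod_{i\in W_j}(t-t_i),\qquad
G_k=\oint\prod_{j=1}^\ell\frac{N_j(t_j)}{\xi_{f_j}(t_j)},
\end{equation}
where $\oint$ takes the sum of the residues at the $x_a$ in each variable $t_j$. Equivalently, it extracts the coefficient of $(t_1\cdots t_\ell)^{-1}$ at infinity.

There is a second way to read $N_j$. Give each letter $b$ the initial \emph{label} $\nu_b$, and let move $j$ change the label of $a_j$ to $t_j$. Then $N_j$ is the monic polynomial of degree $n-1$ whose roots are the current labels of the letters other than $a_j$.

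A \emph{coloring} is a sequence $\kappa=(\kappa_1,\dots,\kappa_\ell)$ with $\kappa_j\in\Pi_j:=[f_j]\setminus\{\kappa_i:i\in W_j\}$. The colors on $W_j\cup\{j\}$ are then distinct, so $|\Pi_j|=f_j-\beta_j+1$. Only colorings contribute residues to \eqref{eq:G}, so
\begin{equation}\label{eq:color}
G_k=\sum_\kappa\prod_{j=1}^\ell\frac{\prod_{b>\beta_j}(x_{\kappa_j}-\nu_b)}{\prod_{a\in\Pi_j\setminus\{\kappa_j\}}(x_{\kappa_j}-x_a)}.
\end{equation}

\begin{Prop}\label{prop:integral}
If the final queue of the schedule $k$ is a rotation of $w$, then
\[
\psi_w=\psi_\id\,G_k\prod_{a<b}r_{ab}^{-m_{ab}}.
\]
\end{Prop}

\begin{proof}
Call a letter \emph{waiting} if it has not yet joined. After $j$ moves, write the queue and then the waiting letters in increasing order around the ring, starting at site $j+1$. Call the result $w^{(j)}$. Put $U_j(z)=\prod_{i\le j}(z-x_{a_i})/(z-t_i)$. To a waiting letter $b$ attach the function $q_b=U_jP_b$. To a letter $a$ in the queue attach
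\[
q_a(z)=U_i(z)\,\xi_\beta(z)\,\eta_\beta(z)/(z-x_a),
\]
where $i$ is the number of completed moves and $\beta$ is the length of the queue just after $a$ last arrived at the back. Neither $w^{(j)}$ nor these functions change when a letter joins. We claim that
\begin{equation}\label{eq:claim}
\psi_{w^{(j)}}(\z)=\frac{\psi_\id}{\prod_{i\le j}\prod_{b>f_i}r_{a_ib}}\oint\prod_{i\le j}\frac{N_i(t_i)}{\xi_{f_i}(t_i)}\prod_{s=1}^nq_{w^{(j)}_s}(z_s),
\end{equation}
with residues again taken only at the $x_a$. For $j=0$ this is Theorem \ref{thm:cantini}(1).

In move $j$ the letter $a=a_j$ travels left on the ring past $n,n-1,\dots,f_j+1$. Just before this move we have $q_a=U_{j-1}N_j$, because the moves in $W_j$ are made by $[\beta_j]\setminus\{a\}$. The factor $U_{j-1}$ is common to all the sites involved. It therefore commutes with the divided differences, and we omit it, along with the rates.

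We show by descending induction on $b$ that, once $a$ has passed $n,\dots,b+1$, the letters $a,b+1,\dots,n$ together contribute
\[
\oint\frac{N_j(t)}{\xi_b(t)}\cdot\frac{\xi_b(v)\eta_b(v)}{v-t}\prod_{e>b}\frac{P_e(v_e)(v_e-x_a)}{v_e-t}.
\]
Here $v$ and $v_e$ are the variables at the sites of $a$ and $e$. For $b=n$ the expression equals $N_j(v)$, by Lagrange interpolation. For the next step let $u$ be the variable at the site of $b$. Since $\xi_b(v)\eta_b(v)=P_b(v)(v-x_b)$, the divided difference in $u,v$ satisfies
\[
(u-\nu_b)(v-x_a)\,\partial_{u,v}\frac{P_b(u)\xi_b(v)\eta_b(v)}{v-t}
=(t-x_b)\,\frac{\xi_{b-1}(u)\eta_{b-1}(u)}{u-t}\cdot\frac{P_b(v)(v-x_a)}{v-t}.
\]
By Theorem \ref{thm:cantini}(2) this gives the expression for $b-1$. Taking $b=f_j$ and $t=t_j$ proves \eqref{eq:claim}.

Finally, each $q_a(z)$ is asymptotic to $z^{n-1}$, so the proposition follows from Theorem \ref{thm:cantini}(3).
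\end{proof}

The \emph{canonical schedule} of $w$ is $(0,k_2(w),\dots,k_{n-1}(w),0)$.

\begin{Lemma}\label{lem:canon}
In the canonical schedule, the queue at the end of stage $c<n$ lists the letters $\le c$ in their cyclic order in $w$, starting after $c+1$. The final queue is a rotation of $w$, and $\beta_j<f_j$ for all $j$. Moreover $m_{a,a+1}=0$, and for $a<b<d$,
\begin{equation}\label{eq:cocycle}
m_{ad}-m_{ab}-m_{bd}=\begin{cases}1&\text{if $a<b<d$ is reversed,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Consequently $m_{ab}=\#\{i: a\le i\le b-2,\ i\to b\to i+1\}$, and $m_{1n}$ is the number of recoils of $w$.
\end{Lemma}

\begin{proof}
By induction, when $c$ joins, the queue lists $[c]$ starting after $c$. Its first $k_c(w)$ letters are those lying between $c$ and $c+1$. This proves the statements about the queue. Since $k_c(w)<c$, every letter moving in stage $c$ reached the back before $c$ did. Hence $\beta_j<f_j$ and $m_{c,c+1}=0$.

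From the time $b$ joins, the letters $a$ and $b$ move alternately, starting with $a$. So the left side of \eqref{eq:cocycle} is $1$ if $b$ is ahead of $a$ at the end of stage $d-1$, and is $0$ otherwise. The first case means $d\to b\to a$, which proves \eqref{eq:cocycle}. The case $b=a+1$ gives the formula for $m_{ab}$ by induction.

Finally, walk rightward around the ring from $1$ to $2$, then to $3$, and so on until reaching $n$. The number of recoils is the number of completed laps. This is also the number of times the walk passes the letter $n$ before stopping, which is $m_{1n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $k$ be the canonical schedule. Its $f_j$ and $W_j$ are those of Definition \ref{def:lambda}, and $g_j=n-\beta_j$. By Lemma \ref{lem:canon} we have $\xyFact(w)=\psi_\id\prod r_{ab}^{-m_{ab}}$, so $F_w=G_k$. Now
\[
\frac{N_j(t_j)}{\xi_{f_j}(t_j)}=\prod_{i\in W_j}\Bigl(1-\frac{t_i}{t_j}\Bigr)\sum_ph_p(X_{f_j}-Y_{g_j})\,t_j^{\lambda_j-p-1},
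\]
and it remains to take the coefficient of $(t_1\cdots t_\ell)^{-1}$.
\end{proof}

We need two specializations. The first reflects Karimipour's observation \cite{K} that the steady state is uniform when $x_a=\nu_a$ for all $a$. We abbreviate this substitution to $x=\nu$.

\begin{Lemma}\label{lem:special}
\begin{enumerate}
\item For any schedule, $G_k|_{x=\nu}=\prod_{a<b}(\nu_a-\nu_b)^{m_{ab}}$.
\item The polynomial $F_w|_{x_2=\nu_n}$ is nonzero and does not depend on the common value of $x_2$ and $\nu_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) A nonzero term of \eqref{eq:color} has $\kappa_j\le\beta_j$ for all $j$. By induction this forces $\kappa_j=a_j$. The $j$th factor is then $\prod_{b>f_j}(\nu_{a_j}-\nu_b)$.

(2) In the canonical schedule $f_j\ge2$ and $\beta_j<n$. So $t_j-x_2$ cancels $t_j-\nu_n$ in every factor of \eqref{eq:G}, which gives the independence. Since $F_w$ is symmetric in $x_1$ and $x_2$, we may test nonvanishing at $x_1=\nu_n$. Set also $x_a=\nu_{a-1}$ for $a\ge2$. The nonzero terms of \eqref{eq:color} are now those with $2\le\kappa_j\le\beta_j+1$ for all $j$. These $\beta_j$ colors lie in $[f_j]$, and $W_j$ uses all but one of them. So there is exactly one nonzero term.
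\end{proof}

\section{Cuts and irreducible factors}\label{sec:factor}

In this section we prove Theorem \ref{thm:main}(1). We first split $F_w$ along a cut, by an antisymmetrization similar to the mirror lemmas of \cite{BMPS}.

\begin{Prop}\label{prop:cut}
We have $F_w=\prod_BF_{w^B}$, the product being over all blocks. The reversed triples of $w^B$ are the reversed triples of $w$ with middle in $B$.
\end{Prop}

\begin{proof}
Let $c$ be a cut, and let $\gamma$ be the arc of letters $\le c$. Obtain $w'$ from $w$ by sorting the arc of letters $>c$, and obtain $w''$ by sorting $\gamma$. The reversed triples of $w'$ are those of $w$ with middle $\le c$, and the reversed triples of $w''$ are those with middle $>c$. The canonical schedules of $w'$ and $w''$ come from that of $w$ by keeping only the moves of stages $\le c$ and $>c$, respectively. Every cut of $w$ is a cut of both. So it suffices to prove $F_w=F_{w'}F_{w''}$ and iterate.

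By Lemma \ref{lem:canon}, the queue at the end of stage $c$ is $\gamma$, and at the end of each later stage it contains $\gamma$ as a contiguous subword. So after stage $c$ the letters of $\gamma$ move in \emph{rounds}, each consisting of $c$ consecutive moves in one stage. If there are any moves after stage $c$, they begin with a round.

Suppose that a round changes the labels of $\gamma$ from $v_1,\dots,v_c$ to $u_1,\dots,u_c$. Its contribution to \eqref{eq:G} is
\[
\prod_{i<i'}(u_{i'}-u_i)\cdot\prod_{i<i'}(u_i-v_{i'})
\]
times a function which is symmetric in the $u_i$ and free of the $v_i$. A move by a letter $>c$ depends symmetrically on the labels of $\gamma$.

In the last round we may therefore antisymmetrize the second product in the $u_i$ without changing the integral. That product is a product of monic polynomials of degree $c-i$ in $u_i$. Hence it has the same antisymmetrization as $\prod_iu_i^{c-i}$, and we replace it by this monomial. The last round now does not involve its $v_i$, so the same argument applies to the preceding round, and so on.

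After these replacements, the moves following stage $c$ do not involve the earlier variables $t_j$. The integral thus splits as $F_{w'}$ times a factor depending only on $k_{c+1},\dots,k_{n-1}$. Applying this to $w''$ shows that the second factor is $F_{w''}$.
\end{proof}

To bound the number of irreducible factors, we erase letters. Let $J\subseteq[n]$ with $|J|\ge3$. Erasing the letters outside $J$, together with their moves, turns a schedule $k$ into a schedule $k|J$ on the alphabet $J$. It turns $w$ into a state $w|J$. The remaining letters keep their variables $x_a$ and $\nu_a$, and the numbers $m_{ab}$ with $a,b\in J$ are unchanged.

The schedule $k|J$ need not be canonical when $k$ is. However, Proposition \ref{prop:integral} gives
\begin{equation}\label{eq:unit}
G_{k|J}=F_{w|J}\cdot(\text{a Laurent monomial in the rates}).
\end{equation}
If $k$ is canonical and $J$ is an interval, this monomial is $1$, by the formula for $m_{ab}$ in Lemma \ref{lem:canon}.

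\begin{Lemma}\label{lem:erase}
Let $k$ be any schedule. Substitute $x_e=\nu_e=T_e$ in $G_k$ for each $e\notin J$. The component of highest total degree in the $T_e$ is $G_{k|J}$ times a nonzero polynomial in the $T_e$ alone.
\end{Lemma}

\begin{proof}
Call the letters outside $J$ \emph{erased}. Let $p_j$ be the number of erased letters $\le\beta_j$, and let $p_j'$ be the number of erased letters $>f_j$. Consider a term of \eqref{eq:color} which is nonzero after the substitution. Let $S=\{j:\kappa_j\notin J\}$ and $\pi_j=p_j-|S\cap W_j|$.

For $j\in S$ we must have $\kappa_j\le\beta_j$. As the colors on $W_j\cup\{j\}$ are distinct, we get
\[
|S\cap(W_j\cup\{j\})|\le p_j\qquad\text{for all }j.
\]
In particular $\pi_j\ge0$. Equality holds for all $j$ when $S$ is $S_0=\{j:a_j\notin J\}$. Since $[j]$ is the disjoint union of $[j-\beta_j]$ and $W_j\cup\{j\}$, induction gives $|S\cap[j]|\le|S_0\cap[j]|$.

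The $j$th factor of the term has $T$-degree $n-f_j$ if $j\in S$, and $p_j'-\pi_j$ otherwise. So the term has degree
\[
\sum_jp_j'+\sum_{j\in S}\#\{b\in J:b>f_j\}-\sum_{j\notin S}\pi_j .
\]
The summands in the middle are nonnegative and weakly decreasing in $j$, so $S_0$ maximizes the middle sum. The last sum vanishes for $S_0$. If $S\ne S_0$, the first $j$ at which they differ lies in $S_0\setminus S$ and has $\pi_j=1$. So the terms of highest degree are exactly those with $S=S_0$.

In such a term, induction gives $\kappa_j=a_j$ for $j\in S_0$. The other colors form an arbitrary coloring for $k|J$. The leading part of the term is the corresponding term of $G_{k|J}$, times a nonzero function of the $T_e$ which does not depend on the coloring. Finally $G_{k|J}\ne0$ by Lemma \ref{lem:special}(1).
\end{proof}

Let $H$ be a divisor of $G_k$ over $\C$. By Lemma \ref{lem:erase}, the top component of $H$ is a polynomial in the $T_e$ times a divisor $H_J$ of $G_{k|J}$. Up to scalars, which we ignore, $H_J$ depends only on $H$ and $J$, and is multiplicative in $H$.

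By Lemma \ref{lem:special}(1) we have $H|_{x=\nu}=\prod(\nu_a-\nu_b)^{\mu_{ab}}$ for some $0\le\mu_{ab}\le m_{ab}$. The polynomial $H_J$ does not vanish at $x=\nu$, so this substitution commutes with taking the top component. Thus
\begin{equation}\label{eq:mu}
H_J|_{x=\nu}=\prod_{a<b\text{ in }J}(\nu_a-\nu_b)^{\mu_{ab}}.
\end{equation}
It follows that
\begin{equation}\label{eq:trans}
(H_J)_{J'}=H_{J'}\qquad\text{for }J'\subseteq J.
\end{equation}
Indeed, after the substitution for $J'$, the polynomial $(H_J)_{J'}$ is the coefficient in $H$ of some monomial in the $T_e$. By \eqref{eq:mu} it has the same degree as $H_{J'}$. Since $H$ is homogeneous, that monomial has top degree.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Write $F_w=H_1\cdots H_p$ with each $H_i$ irreducible over $\C$. For a triple $J=\{a<b<c\}$, the polynomial $F_{w|J}$ is $r_{ab}+r_{bc}$ if $J$ is reversed, and is $1$ otherwise. Say that $H_i$ \emph{owns} $J$ if $r_{ab}+r_{bc}$ divides $(H_i)_J$. By \eqref{eq:unit}, a reversed triple is owned by $H_i$ for exactly one index $i$, and other triples have no owner.

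\smallskip
\emph{Step 1: every $H=H_i$ owns a triple.} Choose $a<d$ with $e:=\mu_{ad}>0$ and $d-a$ minimal. Then $d\ge a+2$, since $m_{a,a+1}=0$. The polynomial $K=H_{[a,d]}$ has degree $e$ and divides $F_{w|[a,d]}$. By Lemma \ref{lem:special}(2), its specialization at $x_{a+1}=\nu_d$ does not depend on the common value.

Let $J=\{a,a+1,d\}$. By \eqref{eq:mu}, $K_J$ also has degree $e$. So it is obtained from $K$ by setting the variables of the other letters to zero, and it has the same independence property. If $H$ did not own $J$, then $K_J=H_J$ would be a product of rates, and hence equal to $r_{ad}^e$ by \eqref{eq:mu}. But $r_{ad}^e$ does not have that property.

Note that a form $x_i-y_j$ cannot own a triple. So no such form divides $F_w$.

\smallskip
\emph{Step 2: four letters.} For $n=4$ we have $F_{1234}=1$ and $F_{1432}=F_{1342}F_{1243}$. The remaining cases of \cite[Table 1]{KW0} read as follows.
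\[
\begin{array}{c|l|c}
w&F_w&\text{reversed triples}\\ \hline
1423&r_{12}+r_{23}+r_{34}&124,\ 134\\
1342&r_{12}(r_{13}+r_{24})+r_{23}r_{24}&123,\ 124\\
1243&r_{34}(r_{13}+r_{24})+r_{13}r_{23}&134,\ 234\\
1324&r_{12}F_{1243}+r_{23}r_{24}(r_{13}+r_{34})&123,\ 234
\end{array}
\]
The variable $\nu_2$ occurs only in $r_{12}$, and $x_3$ only in $r_{34}$. Each of the four polynomials is linear in one of these two rates with coprime coefficients, and so is irreducible.

Now let $|J|=4$. By \eqref{eq:unit}, each irreducible factor of $F_{w|J}$ divides some $(H_i)_J$. By \eqref{eq:trans}, this $H_i$ owns both triples in the corresponding row of the table. We draw two conclusions.
\begin{enumerate}
\item[(i)] Two reversed triples which share their middle and one other letter have the same owner.
\item[(ii)] If $w|J$ has cyclic pattern $1324$ or $1423$, its two reversed triples have the same owner.
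\end{enumerate}

\smallskip
\emph{Step 3: the owner depends only on the block of the middle.} Read the ring starting from $b$. A triple $a<b<d$ is reversed exactly when $a$ precedes $d$. If $a<b<d$ and $a'<b<d'$ are reversed, and $a$ weakly precedes $a'$, then $a<b<d'$ is reversed too. So by (i) the owner depends only on the middle.

Suppose that $c$ is not a cut. The ring then consists of arcs $A_1,A_1',\dots,A_s,A_s'$ with $s\ge2$, where the $A_i$ contain the letters $\le c$ and the $A_i'$ contain the others. Say $c\in A_1$ and $c+1\in A_i'$. If $i<s$, choose $a\in A_{i+1}$ and $d\in A_s'$. If $i=s$, choose $a\in A_2$ and $d\in A_1'$. In both cases $\{a,c\}$ and $\{c+1,d\}$ alternate around the ring, so these four letters have cyclic pattern $1324$ or $1423$. By (ii), the letters $c$ and $c+1$ are middles of reversed triples with the same owner.

\smallskip
Steps 1 and 3 show that $p$ is at most the number of essential blocks. In Proposition \ref{prop:cut}, the factor $F_{w^B}$ equals $1$ if $B$ is not essential, and has positive degree if it is. Hence each essential factor is irreducible.
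\end{proof}

\section{Projective bundles and positivity}\label{sec:pos}

We now prove parts (1) and (2) of Theorem \ref{thm:pos}. We use the canonical schedule and assume $\ell\ge1$. The construction is a version of the Kempf--Laksov resolution \cite{KL} over the ring $R=\C[s]/(s^\ell)$. We write $E[s]=E\otimes R$.

Suppose that a variety carries a flag of vector bundles $E_1\subset\dots\subset E_n$, with $\rk E_a=a$, and line bundles $\cL_1,\dots,\cL_{n-1}$. Put $x_a=-c_1(E_a/E_{a-1})$ and $y_b=-c_1(\cL_b)$. Let $Z$ be the space of flags $0=\Lambda_0\subset\Lambda_1\subset\dots\subset\Lambda_\ell$ over this variety with
\[
\dim\Lambda_j=j,\qquad \Lambda_j\subseteq E_{f_j}[s],\qquad s\Lambda_j\subseteq\Lambda_{j-\beta_j}.
\]
The numbers $g_j=n-\beta_j$ are weakly decreasing. Define
\[
\Lambda^b=\Lambda_{\#\{j\,:\,g_j\ge b\}},\qquad \cH=\bigoplus_{b=1}^{n-1}\Hom(\Lambda^b,\cL_b).
\]
Each $\Lambda^b$ is $s$-stable, and $\Lambda^1\supseteq\Lambda^2\supseteq\cdots$.

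\begin{Lemma}\label{lem:tower}
The space $Z$ is a tower of projective bundles of relative dimension $\rk\cH-\deg F_w$. The top Chern class of $\cH$ pushes forward to $F_w$.
\end{Lemma}

\begin{proof}
Suppose $\Lambda_0,\dots,\Lambda_{j-1}$ have been chosen. The space $\Lambda_{j-\beta_j}$ is $s$-stable of dimension less than $\ell$. It is therefore killed by $s^{\ell-1}$, and lies in $sE_{f_j}[s]$. Its preimage $K_j\subseteq E_{f_j}[s]$ under $s$ is an extension of $\Lambda_{j-\beta_j}$ by $E_{f_j}$. It contains $\Lambda_{j-1}$, since $j-\beta_j$ is weakly increasing.

Choosing $\Lambda_j$ thus means choosing a line $L_j$ in $Q_j=K_j/\Lambda_{j-1}$. This bundle has rank $f_j-\beta_j+1$ and class $[E_{f_j}]-\sum_{i\in W_j}[L_i]$. The relative dimension of $Z$ is $\sum(f_j-\beta_j)=\sum g_j-\sum\lambda_j$, as claimed.

Put $t_j=-c_1(L_j)$. Pushing forward along $\mathbb P(Q_j)$ multiplies a polynomial in $t_j$ by $\prod_{i\in W_j}(t_j-t_i)/\xi_{f_j}(t_j)$ and extracts the coefficient of $t_j^{-1}$. The top Chern class of $\cH$ is $\prod_j\eta_{\beta_j}(t_j)$, so we obtain \eqref{eq:G}.
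\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}(1)]
We work torus-equivariantly over a point. Let $E_a$ be spanned by $e_1,\dots,e_a$, where $e_a$ has weight $-x_a$, and let $\cL_b$ have weight $-y_b$. All weights of
\[
V=\bigoplus_{b=1}^{n-1}\Hom_\C(E_{n-b}[s],\cL_b)
\]
are rates. Composition with the coordinate projections $\Lambda^b\to E_{n-b}[s]$ defines an equivariant section of $\cH$ on $Z\times V$. Its zero locus $X$ has linear fibers over $Z$, of codimension $\rk\cH-\delta(\Lambda)$, where
\[
\delta(\Lambda)=\sum_b\dim\ker(\Lambda^b\to E_{n-b}[s]).
\]
We show that $X$ has the expected codimension.

Let $\tau\in\C^*$ act by $e_a\mapsto\tau^ae_a$. By induction along the tower, the fixed points of $Z$ correspond to the colorings $\kappa$. At such a point $Q_j$ has the distinct weights $a\in\Pi_j$, and $L_j$ has weight $\kappa_j$. The tangent weights are $a-\kappa_j$ for $a\in\Pi_j\setminus\{\kappa_j\}$. By \cite{BB}, the set of points tending to $\kappa$ as $\tau\to0$ has codimension
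\[
\sum_j\#\{a\in\Pi_j:a<\kappa_j\}\ \ge\ \sum_j\max(\kappa_j-\beta_j,0).
\]
The function $\delta$ is invariant and upper semicontinuous. On this set it is therefore at most
\[
\delta(\kappa)=\#\{(j,b): n-\kappa_j<b\le g_j\}=\sum_j\max(\kappa_j-\beta_j,0).
\]
Hence $X$ has codimension at least $\rk\cH$, and so has pure codimension $\rk\cH$. The zero scheme then represents the top Chern class of $\cH$.

By Lemma \ref{lem:tower}, pushing forward to $V$ shows that $F_w$ is the class of an effective torus-invariant cycle in $V$. Such a class is a sum of products of weights of $V$, by degeneration to coordinate subspaces \cite[Section 8.5]{MS}. The statement for $\psi_w$ follows, since $\xyFact(w)$ is a product of rates.
\end{proof}

For part (2) we adapt Anderson's transversality proof \cite{And} of Graham's theorem, using triangular matrices over $R$.

\begin{proof}[Proof of Theorem \ref{thm:pos}(2)]
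Choose $N\ge n$ such that $F_w=\sum_{v\in S_N}C_v\Sym_v$ with $C_v\in\Z[y_1,\dots,y_N]$. By translation invariance, $C_v$ is a polynomial in $\alpha_1,\dots,\alpha_{N-1}$. Fix $v$ and a monomial $\prod\alpha_i^{d_i}$ of degree $\deg F_w-\inv(v)$.

On $M=\prod_i\mathbb P^{d_i}$ choose line bundles $\cL_1,\dots,\cL_N$ such that $\alpha_i$ is the $i$th hyperplane class. Then $\Hom(\cL_{b'},\cL_b)$ is globally generated for $b<b'$. Let $E_\bullet$ be the tautological flag on the flag bundle of $\bigoplus\cL_b$. In that bundle let $\Omega$ be the family of Schubert varieties of dimension $\inv(v)$ indexed by $v$, taken with respect to $\cL_1\subset\cL_1\oplus\cL_2\subset\cdots$. By duality of opposite Schubert classes \cite{AF}, the class $\Sym_u\cap[\Omega]$ pushes forward to $[M]$ if $u=v$, and to $0$ otherwise.

Build $Z$ over $\Omega$. By Lemma \ref{lem:tower} we have $\dim Z=\rk\cH$, and the coefficient of $\prod\alpha_i^{d_i}$ in $C_v$ is the degree of the top Chern class of $\cH$. This degree is nonnegative if some section of $\cH$ has finitely many zeros \cite[Proposition 14.1]{F}.

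Let $\Theta=\bigoplus_{b<b'}H^0(M,\Hom(\cL_{b'},\cL_b))\otimes R$. For $\theta\in\Theta$ and $u=(u_1,\dots,u_N)\in\bigoplus\cL_b[s]$, put
\[
\phi_b(u)=u_b+\sum_{b'>b}\theta_{bb'}u_{b'}\in\cL_b[s].
\]
Restricting $\phi_b$ to $\Lambda^b$ and taking the coefficient of $s^{\ell-1}$ gives a section $\sigma_\theta$ of $\cH$.

Suppose some $\sigma_\theta$ vanishes at a point $\Lambda\in Z$. As $\Lambda^b$ is $s$-stable, the whole of $\phi_b$ vanishes on $\Lambda^b$. Hence $\phi_1,\dots,\phi_b$ all vanish on $\Lambda^b$. By triangularity, the projection $\Lambda^b\to\bigoplus_{b'>b}\cL_{b'}[s]$ is injective.

The coefficient of $s^{\ell-1}$ in a product is a perfect pairing on $R$. Together with global generation, this shows that the $\theta_{bb'}$ realize every linear map $\bigoplus_{b'>b}\cL_{b'}[s]\to\cL_b$ on the fibers at $\Lambda$, independently for each $b$. So the affine map $\theta\mapsto\sigma_\theta(\Lambda)$ is surjective.

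Thus for every $\Lambda$ the set $\{\theta:\sigma_\theta(\Lambda)=0\}$ is empty or has codimension $\rk\cH=\dim Z$. The incidence variety in $Z\times\Theta$ has dimension at most $\dim\Theta$, and a general $\sigma_\theta$ has finitely many zeros. This proves that $F_w$ is Graham-positive.

By \eqref{eq:cocycle}, the exponent $b-a-1-m_{ab}$ of $r_{ab}$ in $\xyFact(w)$ is weakly decreasing in $a$ and weakly increasing in $b$. So $\xyFact(w)$ is a product of double Schubert polynomials attached to Young diagrams as in (S1). By Theorem \ref{thm:graham}, $\psi_w$ is Graham-positive too.
\end{proof}

\section{Recoils and products of Schubert polynomials}\label{sec:evil}

It remains to prove Theorems \ref{thm:main}(2) and \ref{thm:pos}(3). Both rest on a comparison of degrees in $x$ and $y$.

\begin{Lemma}\label{lem:two}
If $w$ has at least two recoils, then some coefficient in $F_w=\sum C_v\Sym_v$ is not constant.
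\end{Lemma}

\begin{proof}
Suppose that all $C_v$ are constant. They are nonnegative by Theorem \ref{thm:pos}(2). Let $f=f_1$. The first move is made by the letter $1$, which moves $m_{1n}\ge2$ times. So Lemma \ref{lem:special}(1) gives
\[
\deg_{x_1}F_w\ge\sum_bm_{1b}=\sum_{j\,:\,a_j=1}(n-f_j)>n-f.
\]
By (S3), for some $v$ with $C_v>0$ the diagram $D(v)$ has more than $n-f$ nonempty columns. Let $b$ be the last of them, so that $b>n-f$.

Since $F_w$ is symmetric in $x_1,\dots,x_f$, we have $v(1)<\dots<v(f)$. The columns $v(1),\dots,v(f)$ are therefore empty, and in particular $v^{-1}(b)>f$. At most $b-(n-f+1)$ empty columns lie to the left of $b$. Hence at least $n-b+1$ of the values $v(1),\dots,v(f)$ exceed $b$, and each gives a cell in column $b$. By (S3) there is no cancellation in $F_w(0;-y)$, so
\[
\deg_{y_b}F_w\ge\max(1,n-b+1).
\]

On the other hand, $y_b$ occurs in $N_j$ only if $\beta_j\le n-b$, and $n-b<f$. No move is made before stage $f$. So such a move $j$ is the first move of the letter $\beta_j$. This gives $\deg_{y_b}F_w\le\max(0,n-b)$, a contradiction.
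\end{proof}

\begin{Lemma}\label{lem:integer}
Let $P\ne0$ be a nonnegative integer combination of double Schubert polynomials. Suppose that $P$ is proportional to $LF_{w^1}\cdots F_{w^q}$, where $L$ is a product of forms $x_i-y_j$ and the $w^i$ are states. Then each $w^i$ has at most one recoil.
\end{Lemma}

\begin{proof}
We first show that $L$ is a double Schubert polynomial. Write $P(\sigma)$ for the value of $P$ at $x_i=y_{\sigma(i)}$. As $P$ is homogeneous, (S2) shows that $P(v)$ is nonzero and squarefree whenever $\Sym_v$ occurs in $P$. So $L$ has no repeated factor. Also by (S2), the set of $\sigma$ with $P(\sigma)\ne0$ is closed upward in Bruhat order.

The form $x_i-y_j$ fails to divide $P$ exactly when $P(\sigma)\ne0$ for some $\sigma$ with $\sigma(i)=j$. To find such a $\sigma$, send the other $x$-variables of $P$ to $y$-variables not occurring in $P$. Given such a $\sigma\in S_N$, insert $N+1$ in position $i$. This gives $\sigma'>\sigma$ with $\sigma'(i+1)=j$, so $x_{i+1}-y_j$ does not divide $P$. The same operation on $\sigma^{-1}$ shows that $x_i-y_{j+1}$ does not divide $P$.

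No form $x_i-y_j$ divides any $F_w$, by Theorem \ref{thm:main}(1). So $L$ is the product over a Young diagram, and it is a double Schubert polynomial by (S1).

All of $L,F_{w^1},\dots,F_{w^q}$ are now Graham-positive. By Theorem \ref{thm:graham}, no cancellation occurs when their product is expanded. If some $w^i$ had two or more recoils, Lemma \ref{lem:two} would give a nonconstant coefficient in the expansion of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The implication (a)$\Rightarrow$(b) is \eqref{eq:KW}.

Assume (b), and let $B$ be an essential block. By part (1) and unique factorization, $F_{w^B}$ divides one of the Schubert factors $\Sym_u$. Every irreducible factor of $\Sym_u$ is proportional to a form $x_i-y_j$ or to some $F_{w^{B'}}$. Lemma \ref{lem:integer} with $P=\Sym_u$ shows that $w^B$ has at most one recoil. For the other blocks $w^B=\id$. This proves (c).

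Finally, suppose that (a) fails. None of the four forbidden patterns begins with its smallest letter, so an occurrence does not use $w_1=1$. Adding the letter $1$, we get letters $p_1<\dots<p_5$ forming one of the four patterns in Table \ref{table}. Each of these patterns has two recoils, and has neither $2$ nor $3$ as a cut.

It follows that $w$ has no cut $c$ with $p_2\le c<p_4$. So $p_2,p_3,p_4$ lie in one block $B$. By Proposition \ref{prop:cut}, the states $w^B$ and $w$ have the same reversed triples among these five letters. By \eqref{eq:cocycle}, the number $m_{p_1p_5}-\sum_im_{p_ip_{i+1}}$ depends only on those triples. It therefore equals its value for the pattern itself, which is $2$. So for both $w^B$ and $w$ we have $m_{1n}\ge m_{p_1p_5}\ge2$. Hence (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}(3)]
If $w$ has at most one recoil, it is evil-avoiding by the last paragraph. Then $F_w$ is a single double Schubert polynomial by \eqref{eq:KW}.

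Conversely, suppose that $\psi_w$ is a Laurent monomial in the $x_i-y_j$ times a nonnegative integer combination $P$. No form $x_i-y_j$ divides $F_w$, so $P=LF_w$ for a product $L$ of such forms. By Lemma \ref{lem:integer}, $w$ has at most one recoil.
\end{proof}

\end{document}
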